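# The curvature of a Griffiths seminegative singular Hermitian metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raufi proved that a Griffiths seminegative singular Hermitian metric with $\det h>\varepsilon$ has a curvature current with measure coefficients, and that this current is the limit of the curvatures of smooth approximations. We remove the hypothesis on $\det h$. In a Gram–Schmidt frame the curvature always exists as a matrix of measures, including its part on $\{\det h=0\}$. For generic frames that part consists of canonical closed positive currents $T_1\le\dots\le T_r$. Some smooth decreasing approximation always recovers the curvature, and all of them do exactly when $T_{r-1}=0$. We also prove Raufi's original conclusion, in holomorphic frames, under a much weaker condition with optimal exponents.

## 1. Introduction

Let $E\to X$ be a holomorphic vector bundle of rank $r$ on a connected complex manifold of dimension $n$. A field $h$ of positive semidefinite Hermitian forms on $E$ is *seminegative* if $|y|_h^2$ is plurisubharmonic (psh) for every local holomorphic section $y$ [BP, R]. We call $h$ a *negative metric* if moreover $\det h\not\equiv0$. We write $dd^c=i\partial\bar\partial$.

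### Previous results

Raufi [R] asked whether a negative metric has a curvature current with measure coefficients. In a holomorphic frame put $\theta=h^{-1}\partial h$. His main theorem [R, Theorem 1.6] states:

> If $\det h>\varepsilon>0$, then $\Theta=\bar\partial\theta$ has measure coefficients, and $\Theta(h_\nu)\to\Theta$ for every sequence of smooth negative metrics $h_\nu\downarrow h$.

He also treats sequences whose curvatures are known in advance to be bounded in $L^1_{\rm loc}$. He shows that the conclusion fails for
$$h=\begin{pmatrix}1+|z|^2&z\\ \bar z&|z|^2\end{pmatrix}.\tag{1}$$
In [R, §3] he suggests that an orthogonal frame might work, and leaves this open. There he also names as a main motivation the singular part of the curvature, which de Cataldo's definition [dC] discards.

Inayama [I] gave further sufficient conditions for the curvature to have measure coefficients. Chern and Segre currents have been constructed without a curvature tensor: under codimension conditions in [LRRS], for analytic singularities in [LRSW], and in the non-pluripolar sense in [X]. I know of no construction of the tensor itself for all negative metrics. Theorems A–C give one, with no additional hypothesis. I have not been able to consult the exact conditions of [I], and I do not claim that Theorem D contains them.

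### Results

Fix a local holomorphic frame $e_1,\dots,e_r$, so that $|y|_h^2=y^*hy$. Put
$$\varphi_k=\log\det(h_{ab})_{a,b\le k},\qquad \varphi_0=0,\qquad \varphi=\varphi_r,\qquad P=\{\det h=0\}.$$
The $\varphi_k$ are psh. The set $P$ is pluripolar and may be dense. For psh $u\not\equiv-\infty$, let
$$S(u)=\mathbf 1_{\{u=-\infty\}}\,dd^cu .$$

Off $P$ write $h=g^*g$, with $g$ upper triangular with positive diagonal. The Chern connection in the Gram–Schmidt frame is
$$A=g\theta g^{-1}-dg\,g^{-1}.$$
Here $dg$ is defined almost everywhere by the chain rule, since $h\in W^{1,2}_{\rm loc}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and set $\chi_t=\chi(\varphi/t)$.

For a matrix $M$ of $(1,1)$-currents, $M\ge0$ means that $y^*My$ is a positive current for every $y\in\mathbb C^r$. We write $\tau_mM=M_{11}+\dots+M_{mm}$.

**Theorem A (existence).** *Let $h$ be any negative metric. Then $A\in L^p_{\rm loc}$ for all $p<2$, and its off-diagonal entries are in $L^2_{\rm loc}$. The limit*
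$$F=dA+\lim_{t\to\infty}\chi_t\,A\wedge A$$
*exists as a current, does not depend on $\chi$, and has type $(1,1)$ and measure coefficients. The matrix $K=K(h):=-iF$ satisfies*
$$K\ge0,\qquad \operatorname{tr}K=dd^c\log\det h,\qquad K=K^\circ+\operatorname{diag}\big(S(\varphi_k)-S(\varphi_{k-1})\big)_{k=1}^r .$$
*Here $K^\circ\ge0$ charges no pluripolar set and transforms by unitary conjugation under a change of frame. Where $\det h$ is locally bounded away from zero, $F=g\Theta g^{-1}$.*

For a Griffiths semipositive metric, apply this to the dual metric. The dual orthonormal frame has connection $-A^T$ and curvature $-F^T$.

Put $\Phi_k=\log\operatorname{tr}\Lambda^kh$ and $\Phi_0=0$. Call the frame *generic* if $S(\varphi_k)=S(\Phi_k)$ for all $k$.

**Theorem B (the polar part).** *The currents $T_k=S(\Phi_k)-S(\Phi_{k-1})$ are closed and globally defined on $X$, and*
$$0\le T_1\le\dots\le T_r .$$
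*Almost every constant unitary change of a given frame is generic. In every generic frame, $\mathbf 1_PK=\operatorname{diag}(T_1,\dots,T_r)$.*

We also consider the curvature with lowered indices,
$$R(h)=dd^ch-Q,\qquad Q=-i\,\bar\partial h\wedge h^{-1}\partial h .$$
For smooth $h$ it equals $-ih\Theta$. By a *regularization* we mean a sequence of smooth negative metrics decreasing pointwise to $h$. Set $T_0=0$.

**Theorem C (convergence).** *Let $h_\nu$ be negative metrics, smooth or not, converging to the negative metric $h$ decreasingly or locally uniformly.*

*(a) $R(h)$ has measure coefficients, and $R(h_\nu)\to R(h)$ weakly as measures.*

*(b) The $K(h_\nu)$ have locally bounded mass. Every cluster point is $K^\circ+M$, where $M\ge0$, $\operatorname{tr}M=S(\varphi)$ and $\tau_mM\le S(\varphi_m)$ for all $m$. If $S(\varphi_{r-1})=0$, in particular if $S(\varphi)=0$, then $K(h_\nu)\to K(h)$.*

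*Now suppose that the frame is generic on a ball $U$, and let $U'\Subset U$ be open.*

*(c) Some regularization on $U'$ satisfies $K(h_\nu)\to K(h)$.*

*(d) Every regularization on $U'$ does so if and only if $T_{r-1}=0$ on $U'$.*

For example, the metric (1) has $K=\operatorname{diag}(0,4\pi\delta_0)$, and this is the limit along every regularization.

The last theorem stays in the holomorphic frame.

**Theorem D (holomorphic frames).** *Let $h$ be a negative metric and put $L=2+\|h^{-1}\|$. Suppose that locally*
$$(L\log L)^{1/4}\le w\quad\text{a.e., for some }w\in W^{1,2}.\tag{2}$$
*Then $\theta\in L^1_{\rm loc}$ and $\Theta=\bar\partial\theta$ has measure coefficients. For every regularization, $\theta(h_\nu)\to\theta$ in $L^1_{\rm loc}$ and $\Theta(h_\nu)\to\Theta$ weakly as measures.*

*The conclusion can fail if the left side of (2) is replaced by $L^{1/4}(\log L)^\gamma$ with $\gamma<1/4$.*

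*Condition (2) holds if $\det h\ge c\operatorname{dist}(\cdot,Y)^\alpha$, where $c>0$, $Y$ is a complex submanifold of codimension $d\ge2$, and $0\le\alpha<4(d-1)$. The conclusion can fail for every $\alpha>4(d-1)$.*

## 2. Preliminaries

We work on a ball $U\subset\mathbb C^n$ with Euclidean form $\omega$. Function spaces, bounds and convergence are local. We denote by $\kappa_\eta$ a radial mollifier and by $\zeta\ge0$ a test function.

We use these standard facts about a negative metric [BP, R, P].

* The metrics $h^\eta=h*\kappa_\eta+\eta I$ are smooth and negative, and decrease to $h$ as $\eta\downarrow0$.
* For holomorphic $y$, the function $\log|y|_h^2$ is psh or identically $-\infty$.
* Exterior powers and restrictions to subbundles are negative metrics.

By polarization, the entries of $h$ are linear combinations of bounded psh functions. Since $h$ is bounded, for subspaces $W'\subset W\subset\mathbb C^r$ we have
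$$\det h|_W\le C\det h|_{W'}.\tag{3}$$
These determinants are taken in Euclidean orthonormal bases.

If $M\ge0$, its coefficients are measures dominated by a multiple of $\operatorname{tr}M\wedge\omega^{n-1}$. If also $M_{kk}=0$, then its $k$-th row and column vanish.

The two lemmas below are classical potential theory; compare [BT, BrP]. We prove them in the form we need.

Call an everywhere defined function $f$ *tame* if it is bounded, lies in $W^{1,2}$, and every point $x$ is a Lebesgue point with value $f(x)$. Then $f*\kappa_\eta\to f$ everywhere. For tame functions, write $f_\nu\Rightarrow f$ for uniformly bounded convergence in $W^{1,2}$. Smooth functions of finitely many tame functions are tame, and such compositions preserve $\Rightarrow$.

For smooth real $w$,
$$\int\zeta|\nabla w|^2=\tfrac12\int w^2\Delta\zeta-\int\zeta w\,\Delta w.\tag{4}$$
Applying this to mollifications shows that a bounded function whose Laplacian is a measure lies in $W^{1,2}$. By upper semicontinuity and the sub-mean inequality, bounded psh functions are therefore tame.

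**Lemma 1.**

*(a) Suppose the form $\alpha$ has $L^2$ coefficients, $d\alpha$ has measure coefficients, and $f$ is tame. Then $f\,d\alpha=d(f\alpha)-df\wedge\alpha$. Consequently, if $f_\nu\Rightarrow f$ and $v_\nu\Rightarrow v$, and $dd^cv_\nu$, $dd^cv$ have measure coefficients, then $f_\nu dd^cv_\nu\to f\,dd^cv$ as currents.*

*(b) If bounded psh functions $v_\nu$ converge decreasingly or uniformly to a bounded psh function $v$, then $v_\nu\Rightarrow v$.*

*(c) If $\psi\not\equiv-\infty$ is psh, then $\chi(\psi/t)$ is tame and $d\chi(\psi/t)\to0$ in $L^2$ as $t\to\infty$.*

*(d) For $\alpha$ as in (a), $d\alpha$ charges no Borel pluripolar set.*

*Proof.* (a) Mollify $f$ and use dominated convergence on the left. For the consequence take $\alpha=i\bar\partial v_\nu$. Taking instead $\alpha=*dw$ shows that (4) holds for tame $w$ whose Laplacian is a measure.

(b) Use (4) with $w=v_\nu-v$. The uniform case is immediate. In the decreasing case, $-\int\zeta w\Delta w\le\int\zeta w\Delta v\to0$.

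(c) Let $m=\max(\psi,-2t)$, so that $\chi(\psi/t)=\chi(m/t)$. For $t\ge1$ we have $|m|\le Ct$, while the $L^1$ norm of $m$ and the mass of $\Delta m$ are bounded. By (4), $\|\nabla m\|_{L^2}^2\le Ct$. Thus $\|d\chi(\psi/t)\|^2_{L^2}\le C/t$.

(d) Take $f=\chi(\psi/t)$ in (a) and let $t\to\infty$. This gives $\mathbf 1_{\{\psi>-\infty\}}d\alpha=d\alpha$. ∎

**Lemma 2.** *Let $u,u'\not\equiv-\infty$ be psh.*

*(a) With $v=e^u$, we have $dd^cu=v^{-1}dd^cv-v^{-2}i\partial v\wedge\bar\partial v$ as measures on $\{v>0\}$.*

*(b) $S(u)=\mathbf 1_Zdd^cu$ for every Borel pluripolar set $Z\supset\{u=-\infty\}$. Hence $S(u+u')=S(u)+S(u')$.*

*(c) If $u\le u'+C$, then $S(u)\ge S(u')$.*

*(d) $S(u)$ is closed.*

*Proof.* (a) Let $u_\eta=u*\kappa_\eta$, $v_\eta=e^{u_\eta}$ and $f=\chi(u/t)$. Multiply the smooth identity for $u_\eta$ by $f$. The left side tends to $f\,dd^cu$, because $(f\phi)*\kappa_\eta\to f\phi$ everywhere and boundedly for each test form $\phi$. On the right, $v_\eta\Rightarrow v$, and $v_\eta\ge v\ge e^{-2t}$ wherever $f\neq0$. So Lemma 1(a) gives the expected limit. Since $t$ is arbitrary, (a) follows.

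(b) This follows from (a) and Lemma 1(d).

(c) Let $u_j=\max(u,u'-j)$. The difference $u_j-u'$ is bounded and its Laplacian is a measure, so it lies in $W^{1,2}$. By Lemma 1(d), $dd^cu_j\ge S(u_j)=S(u')$. Let $j\to\infty$ and restrict to $\{u=-\infty\}$.

(d) By (a) and plurifine locality for bounded psh functions [BT],
$$dd^cu-S(u)=\lim_{t\to\infty}\mathbf 1_{\{u>-t\}}dd^c\max(u,-t).$$
This is the non-pluripolar product $\langle dd^cu\rangle$. Non-pluripolar products of locally finite mass are closed [BEGZ, Theorem 1.8]. ∎

## 3. Proof of Theorem A

Substituting $h=g^*g$ gives
$$A=B^*-B,\qquad B=\bar\partial g\,g^{-1},\qquad A_{kk}=\tfrac12(\partial-\bar\partial)\psi_k,\qquad \psi_k:=\varphi_k-\varphi_{k-1}.\tag{5}$$
The matrix $B$ is upper triangular. For $j>k$, the entry $A_{jk}$ is therefore a $(1,0)$-form, and $A_{kj}=-\overline{A_{jk}}$. Psh functions lie in $W^{1,p}$ for $p<2$, so $A_{kk}\in L^p$ and $dA_{kk}=i\,dd^c\psi_k$.

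For smooth $h$ we have $K=(g^*)^{-1}Rg^{-1}\ge0$ and $0\le Q\le dd^ch$. Summing diagonal entries of $dA+A\wedge A$ gives the Gauss–Codazzi identity
$$\tau_mK+\sum_{k\le m<j}iA_{jk}\wedge\overline{A_{jk}}=dd^c\varphi_m.\tag{6}$$
Using such an identity to bound second fundamental forms in $L^2$ is familiar from Uhlenbeck–Yau [UY].

For general $h$, define
$$K^\circ=(g^*)^{-1}(dd^ch-Q)\,g^{-1}\quad\text{on }U\setminus P,$$
and extend it by zero. At this stage we know only that each $\chi_tK^\circ$ has locally finite mass.

**Lemma 3.** *Let $h_\nu\Rightarrow h$ be negative metrics. Put $\chi^\nu_t=\chi(\log\det h_\nu/t)$, and fix $t$ and a tame function $f$. Then:*

1. *$\chi_t^\nu A_\nu\to\chi_tA$ in $L^2$;*
2. *$\chi^\nu_tA_\nu\wedge A_\nu\to\chi_tA\wedge A$ and $\chi_t^\nu Q_\nu\to\chi_tQ$ in $L^1$;*
3. *$f\chi_t^\nu K^\circ_\nu\to f\chi_tK^\circ$ and $f\chi_t^\nu dd^c\varphi_{k,\nu}\to f\chi_tdd^c\varphi_k$ as currents;*
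4. *$A_\nu,Q_\nu,\theta_\nu$ converge in measure to $A,Q,\theta$, and $\varphi_{k,\nu}\to\varphi_k$ in $L^1$.*

*Proof.* Let $\Psi$ be a smooth function of positive definite matrices. Then $\chi(\log\det H/t)\Psi(H)$ vanishes near the boundary of the positive cone, so it extends smoothly by zero. Hence $\chi^\nu_t\Psi(h_\nu)\Rightarrow\chi_t\Psi(h)$.

The coefficients of $A$ are sums of such functions $\Psi(h)$ times one first derivative of $h$. Those of $A\wedge A$ and $Q$ contain two first derivatives. This gives 1 and 2. Off $P$, the currents $K^\circ$ and $dd^c\varphi_k$ are sums of such quadratic terms and of terms $\Psi(h)\,dd^ch_{ab}$. For $dd^c\varphi_k$ this follows from Lemmas 2(a) and 1(a), since $e^{\varphi_k}$ is a polynomial in $h$. Now Lemma 1(a) gives 3.

Convergence in measure holds because $h$ is positive definite almost everywhere. Finally, psh functions that are uniformly bounded above and converge in measure to a psh function converge in $L^1$. ∎

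Take $h_\nu=h^{1/\nu}$, so that $h_\nu\Rightarrow h$ by Lemma 1(b). By (6) and Fatou's lemma, the off-diagonal entries of $A$ lie in $L^2$. Likewise $Q_\nu\le dd^ch_\nu$ gives $Q\in L^1$; this bound on $Q_\nu$ is already used in [R]. So $R$ has measure coefficients. By Lemma 1(d) it does not charge $P$, and therefore $R=g^*K^\circ g$.

Call a tame function $f$ *admissible* if locally it vanishes on some set $\{\varphi<-c\}$. Since $h_\nu\ge h$, for large $t$ we then have $f=\chi^\nu_tf$ and $df=\chi_t^\nu df$. Lemma 3 allows us to pass to the limit in the smooth identities. For admissible $f$ this gives
$$if K^\circ=d(fA)-df\wedge A+fA\wedge A,\tag{7}$$
$$if\,dd^c\psi_k=d(fA_{kk})-df\wedge A_{kk}.\tag{8}$$
In the same way, $\chi_tK^\circ\ge0$ and $\operatorname{tr}(\chi_tK^\circ)=\chi_tdd^c\varphi$. Thus $K^\circ$ has locally finite mass, and
$$K^\circ\ge0,\qquad \operatorname{tr}K^\circ=dd^c\varphi-S(\varphi).\tag{9}$$
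By Lemma 2(b), $K^\circ$ charges no pluripolar set.

Now take $f=\chi_t$ and let $t\to\infty$. We have $\chi_tK^\circ\to K^\circ$ and $d(\chi_tA)\to dA$. The off-diagonal entries of $d\chi_t\wedge A$ tend to $0$ in $L^1$, by Lemma 1(c) and the $L^2$ bound. For the diagonal entries, (8) gives
$$d\chi_t\wedge A_{kk}\to i\,\mathbf 1_Pdd^c\psi_k=i\big(S(\varphi_k)-S(\varphi_{k-1})\big).$$
By (7), the currents $\chi_tA\wedge A$ converge, and
$$dA+\lim_{t\to\infty}\chi_tA\wedge A=iK^\circ+i\operatorname{diag}\big(S(\varphi_k)-S(\varphi_{k-1})\big).$$
The diagonal terms are positive by (3) and Lemma 2(c). With (9), this proves $K\ge0$ and $\operatorname{tr}K=dd^c\varphi$. The diagonal entries of $A\wedge A$ are in $L^1$, so **(6) holds for every negative metric**.

Under a holomorphic change of frame $G$, the metric becomes $G^*hG$. By the Leibniz rule, $R$ becomes $G^*RG$. The new triangular factor is $VgG$, with $V$ unitary off $P$. So $K^\circ$ becomes $VK^\circ V^{-1}$.

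Finally, where $\det h$ is bounded away from zero, Lemma 1(a) gives $R=-ih\Theta$. Hence $F=g\Theta g^{-1}$ there. ∎

## 4. Proof of Theorem B

The function $\Phi_k$ is psh, since the diagonal entries of $\Lambda^kh$ have psh logarithms. If $\lambda_1\ge\dots\ge\lambda_r$ are the eigenvalues of $h$, then
$$\Phi_k=\log(\lambda_1\cdots\lambda_k)+O(1).$$
A change of frame alters $\Phi_k$ by a bounded function, and $\Phi_{k+1}+\Phi_{k-1}\le2\Phi_k+C$. By Lemma 2, the $T_k$ are therefore globally defined and closed, and $0\le T_1\le\dots\le T_r$. The remaining assertions follow from Theorem A and the next lemma.

**Lemma 4.** *For a $k$-dimensional subspace $W\subset\mathbb C^r$ put $\varphi_W=\log\det h|_W$. Then $S(\varphi_W)\ge S(\Phi_k)$, with equality for almost every $W$.*

*Proof.* We have $\det h|_W=p^*(\Lambda^kh)p$, where $p$ is a unit Plücker vector of $W$. Thus $\varphi_W\le\Phi_k$, which gives the inequality.

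At a given point, $\det h|_W\ge\lambda_1\cdots\lambda_k|\langle p,p_0\rangle|^2$ for some decomposable unit vector $p_0$. Let $dW$ be the invariant probability measure on the Grassmannian. The integral $\int\log|\langle p,p_0\rangle|^2dW$ is finite and independent of $p_0$. So the psh function $\bar\varphi=\int\varphi_W\,dW$ equals $\Phi_k+O(1)$.

All these functions are finite off $P$. By Fubini's theorem and Lemma 2,
$$\int S(\varphi_W)\,dW=\mathbf 1_Pdd^c\bar\varphi=S(\bar\varphi)=S(\Phi_k).$$
Together with the inequality, this forces equality almost everywhere. ∎

## 5. Proof of Theorem C

In (a) and (b) we have $h_\nu\Rightarrow h$ by Lemma 1(b).

### Part (a)

Since $R_\nu=g_\nu^*K^\circ_\nu g_\nu\ge0$,
$$0\le(1-\chi_t^\nu)Q_\nu\le(1-\chi^\nu_t)\,dd^ch_\nu .$$
As $\nu\to\infty$, the right side tends to $(1-\chi_t)dd^ch$ by Lemma 1(a). The mass of this limit tends to $0$ as $t\to\infty$, by Lemma 1(d). With Lemma 3, this shows that $Q_\nu\to Q$ in $L^1$. Hence $R_\nu\to R$.

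### Part (b)

The masses are bounded because $K_\nu\ge0$ and $\operatorname{tr}K_\nu\to dd^c\varphi$. Let $K_\infty$ be a cluster point. From $K_\nu\ge\chi^\nu_tK_\nu^\circ$ and Lemma 3 we get $M:=K_\infty-K^\circ\ge0$. By (9), $\operatorname{tr}M=S(\varphi)$. By (6) and Fatou's lemma,
$$\tau_mK_\infty\le\tau_mK(h),\tag{10}$$
that is, $\tau_mM\le S(\varphi_m)$.

If $S(\varphi_{r-1})=0$, the first $r-1$ rows and columns of $M$ vanish. So $M=\operatorname{diag}(0,\dots,0,S(\varphi))=\mathbf 1_PK$, and $K_\infty=K$.

### A smoothing lemma

**Lemma 5.** *Let $h_j'\ge h$ be negative metrics converging locally uniformly to $h$ on $U$, and let $\delta_j>0$. There are $j_1<j_2<\cdots$ and $0<\eta_\nu<\delta_{j_\nu}$ such that $H_\nu=(h'_{j_\nu})^{\eta_\nu}$ is a regularization of $h$ on $U'$.*

*Proof.* Fix $U'\Subset U''\Subset U$, and take all $\eta_\nu$ small, with $\eta_\nu<1/\nu$. Suppose $H_\nu$ has been chosen. Since $H_\nu\ge h+\eta_\nu I$, for large $j$ we have $h_j'\le H_\nu-\frac12\eta_\nu I$ on $U''$. By continuity of $H_\nu$, it follows that $(h'_j)^\eta\le H_\nu$ on $U'$ for all small $\eta$. This gives $H_{\nu+1}$. Finally, $h\le H_\nu\le h*\kappa_{\eta_\nu}+o(1)I$, so $H_\nu\to h$ pointwise. ∎

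### Part (c)

We construct negative metrics $h_\varepsilon\ge h$, converging uniformly to $h$, such that
$$S(\log\det h_\varepsilon)=0,\qquad K(h_\varepsilon)\to K(h).\tag{11}$$
This suffices. Indeed, by (b), $K((h_\varepsilon)^\eta)\to K(h_\varepsilon)$ as $\eta\to0$. The weak topology is metrizable on sets of locally bounded mass, so Lemma 5 gives the required regularization.

**Construction.** By Lemma 2(d) there are psh functions $\sigma_k$ on $U$ with
$$dd^c\sigma_k=S(\Phi_k)=S(\varphi_k).$$
By Lemma 2(b), $S(\sigma_k)=S(\varphi_k)$. Put $\sigma=\sum_k\sigma_k$, and consider the Hermitian forms
$$q_k(y)=|e_1\wedge\dots\wedge e_{k-1}\wedge y|^2_h=e^{\varphi_{k-1}}\sum_{j\ge k}|(gy)_j|^2 .$$

Let $y$ be holomorphic with $q_k(y)\not\equiv0$. Then $\log q_k(y)$ is psh and at most $\Phi_k+C$. By Lemma 2(c), $dd^c\log q_k(y)\ge dd^c\sigma_k$. So $e^{-\sigma_k}q_k(y)$ agrees almost everywhere with a psh function.

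It follows that $e^{-\sigma_k}q_k$ is essentially bounded, and that its mollifications are seminegative. They decrease to a seminegative form $\tilde q_k$, equal to $e^{-\sigma_k}q_k$ almost everywhere. For $0<\varepsilon\le1$ define
$$h_\varepsilon=h+\varepsilon\sum_k\tilde q_k .$$
The triangular factor of $h_\varepsilon$ is almost everywhere $\operatorname{diag}(c_j^{1/2})\,g$, where
$$c_j=1+\varepsilon\sum_{k\le j}e^{\varphi_{k-1}-\sigma_k},\qquad c_1\le\dots\le c_r .$$
Since $c_j\ge\varepsilon e^{\varphi_{j-1}-\sigma_j}$,
$$\log\det h_\varepsilon+\sigma\ge r\log\varepsilon+\sum_{j=1}^r\varphi_j .$$
This holds almost everywhere, hence everywhere, as both sides are psh. Lemma 2(b),(c) now give $S(\log\det h_\varepsilon)=0$.

**Diagonal entries.** For $j>k$ put $\rho=(c_k/c_j)^{1/2}\le1$. Off the pluripolar set $Z=\{\varphi+\sigma=-\infty\}$, we have $\rho\to1$ pointwise as $\varepsilon\to0$. By (5),
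$$A^\varepsilon_{jk}=\rho A_{jk},\qquad A^\varepsilon_{jj}-A^\varepsilon_{kk}=A_{jj}-A_{kk}-(\partial-\bar\partial)\log\rho.\tag{12}$$
So the off-diagonal entries of $A^\varepsilon$ converge in $L^2$ to those of $A$. By (6), the diagonal entries of $K(h_\varepsilon)$ converge to those of $K(h)$.

**Off-diagonal entries.** Each $\log c_j+\sigma$ is psh and lies between $\sigma$ and a constant independent of $\varepsilon$. Hence $w=\log\rho\le0$ has a Laplacian of uniformly bounded mass. Apply the identity
$$4|\nabla e^w|^2=\Delta e^{2w}-2e^{2w}\Delta w$$
to mollifications of $w$. It shows that $\rho$ is bounded in $W^{1,2}$, uniformly in $\varepsilon$. Therefore $\bar\partial\rho\to0$ weakly in $L^2$.

Put $\beta=A_{jk}$ and
$$G=iK^\circ_{jk}-\sum_{l\ne j,k}A_{jl}\wedge A_{lk},$$
and define $G^\varepsilon$ in the same way for $h_\varepsilon$. The $(j,k)$ entry of (7) reads
$$fG=d(f\beta)-df\wedge\beta+f\,(A_{jj}-A_{kk})\wedge\beta .$$
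Let $f_t=\chi((\varphi+\sigma)/t)$. Both $f_t$ and $f_t\rho$ are smooth functions of $h,e^{\sigma_1},\dots,e^{\sigma_r}$, and they are admissible for $h$ and for $h_\varepsilon$. Apply the identity to $h_\varepsilon$ with $f=f_t$, apply it to $h$ with $f=f_t\rho$, and subtract. By (12),
$$f_t(G^\varepsilon-\rho G)=f_t\big(d\rho-(\partial-\bar\partial)\rho\big)\wedge\beta=2f_t\,\bar\partial\rho\wedge\beta .$$
Neither $G$ nor $G^\varepsilon$ charges $Z$, so
$$G^\varepsilon=\rho G+2\bar\partial\rho\wedge\beta .$$
The first term tends to $G$ by dominated convergence. The second tends to $0$ because $\beta\in L^2$. The sums over $l\neq j,k$ converge in $L^1$. This proves (11).

### Part (d)

If $T_{r-1}=0$, then $S(\varphi_{r-1})=T_1+\dots+T_{r-1}=0$, and (b) applies.

Otherwise $r\ge2$, and we can choose $\phi=\zeta\omega^{n-1}$, supported in $U'$, with $c=\langle T_{r-1},\phi\rangle>0$. For a negative metric $h'$ put
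$$J(h')=\langle\tau_{r-1}K(h'),\phi\rangle .$$
By (10), $J$ is upper semicontinuous along decreasing or uniformly convergent sequences.

For a linear form $\ell$ on $\mathbb C^r$ put $h_{\varepsilon,\ell}=h+\varepsilon|\ell|^2$. If $\ell|_W\neq0$, then
$$\det h_{\varepsilon,\ell}|_W=\det h|_W+\varepsilon\|\ell|_W\|^2\det h|_{W\cap\ker\ell}.$$
By (3) and Lemma 2(c), $S(\log\det h_{\varepsilon,\ell}|_W)=S(\varphi_{W\cap\ker\ell})$.

Let $\ell_0(y)=y_r$ and $W_0=\ker\ell_0$. Apply Lemma 4 to $h$ and to $h|_{W_0}$. Since the frame is generic, almost every $\ell$ satisfies
$$S(\log\det h_{\varepsilon,\ell})=S(\varphi_{r-1})=S(\log\det h_{\varepsilon,\ell_0}),\tag{13}$$
$$S(\log\det h_{\varepsilon,\ell}|_{W_0})\le S(\varphi_{r-2})=S(\varphi_{r-1})-T_{r-1}.\tag{14}$$

Fix $\varepsilon$ and let $\ell\to\ell_0$ through such forms. By Lemma 3, every cluster point of $K^\circ(h_{\varepsilon,\ell})$ is at least $K^\circ(h_{\varepsilon,\ell_0})$. By (9) and (13), it has the same trace. Hence $K^\circ(h_{\varepsilon,\ell})\to K^\circ(h_{\varepsilon,\ell_0})$.

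Since $h_{\varepsilon,\ell_0}|_{W_0}=h|_{W_0}$, Theorem A and (14) give
$$\limsup_{\ell\to\ell_0}J(h_{\varepsilon,\ell})\le J(h_{\varepsilon,\ell_0})-c .$$
Also $\limsup_{\varepsilon\to0}J(h_{\varepsilon,\ell_0})\le J(h)$. We thus obtain negative metrics $h'_j\ge h$, converging uniformly to $h$, with $\limsup J(h_j')\le J(h)-c$.

Upper semicontinuity and Lemma 5 now give a regularization with $\limsup J(H_\nu)\le J(h)-c$. Its curvatures do not converge to $K(h)$. ∎

## 6. Proof of Theorem D

### Sufficiency

We use the classical Hardy inequality: if $\psi<0$ is smooth and subharmonic and $f\in W^{1,2}$ is real with compact support, then
$$\int f^2\frac{\Delta\psi}{-\psi}\le\int|\nabla f|^2.\tag{15}$$
Indeed, with $v=-\psi$, the left side equals $\int\big(2f\,\nabla f\cdot\nabla v/v-f^2|\nabla v|^2/v^2\big)$.

Let $h_\nu$ be a regularization. Put $a_\nu=\Delta\operatorname{tr}h_\nu$ and $b_\nu=\Delta\log\det h_\nu$. We have $\|h_\nu^{-1}\|\le L$, $\det h_\nu\ge L^{-r}$ and $\operatorname{tr}h_\nu\le C$. Apply (15) with $f=\zeta w$, first to $\operatorname{tr}h_\nu-C'$ and then to $\log\det h_\nu-C'$, with $C'$ large. Uniformly in $\nu$,
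$$\int\zeta^2w^2a_\nu\le C,\qquad \int\zeta^2w^2\frac{b_\nu}{\log L}\le C.\tag{16}$$

Since $Q_\nu\le dd^ch_\nu$, we have $|\theta_\nu|\le CL^{1/2}a_\nu^{1/2}\le Cw^2a_\nu^{1/2}$. By (16), for each measurable set $V\subset\operatorname{supp}\zeta$,
$$\int_V\zeta|\theta_\nu|\le C\|w\|_{L^2(V)}.$$
So the $\theta_\nu$ are uniformly integrable. They converge to $\theta$ in measure by Lemma 3, hence in $L^1$. Therefore $\Theta_\nu\to\bar\partial\theta$ as currents.

It remains to bound the mass of $\Theta_\nu=ig_\nu^{-1}K_\nu g_\nu$. Let $N\ge0$ be the Hermitian matrix obtained by evaluating $K_\nu$ in a unit tangent direction. Since $g_\nu^*K_\nu g_\nu=R_\nu\le dd^ch_\nu$,
$$\|g_\nu^{-1}Ng_\nu\|\le\|g_\nu^{-1}\|\,(\operatorname{tr}N)^{1/2}(\operatorname{tr}g_\nu^*Ng_\nu)^{1/2}\le C(L\,a_\nu b_\nu)^{1/2}.$$
By polarization and (2),
$$|\Theta_\nu|\le Cw^2a_\nu^{1/2}(b_\nu/\log L)^{1/2}.$$
The Cauchy–Schwarz inequality and (16) give $\int\zeta^2|\Theta_\nu|\le C$. This proves the first assertion.

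If $\det h\ge c\operatorname{dist}(\cdot,Y)^\alpha$, then $L\le C\operatorname{dist}(\cdot,Y)^{-\alpha}$. For $\alpha/4<b<d-1$, the function $w=C\operatorname{dist}(\cdot,Y)^{-b}$ lies in $W^{1,2}$ and satisfies (2).

### Sharpness

Both examples have the form
$$|y|_h^2=e^v\big(|y_1+fy_2|^2+e^u|y_2|^2\big),$$
with $u,v,f$ real and smooth off the origin. There $\beta:=A_{21}=e^{-u/2}\partial f$, and direct computation gives
$$K_{11}=dd^cv-i\beta\wedge\bar\beta,\qquad K_{22}=dd^c(u+v)+i\beta\wedge\bar\beta,$$
$$K_{21}=e^{-u/2}\big(dd^cf+i\bar\partial u\wedge\partial f\big),\qquad \Theta_{21}=\bar\partial(e^{-u}\partial f).$$
In both examples $h$ is continuous. So $K\ge0$ off the origin implies that $h$ is a negative metric.

**The exponent $4(d-1)$.** Let $\alpha=2a>4(d-1)$, and choose $\delta>0$ with $a-\delta>2d-2$. On the unit ball of $\mathbb C^d$ take
$$u=2a\log|z|,\qquad v=C|z|^\delta,\qquad f=|z|^{a+\delta}.$$
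The terms of $K$ involving $f$ are $O(|z|^{\delta-2})$, independently of $C$. Also $dd^c|z|^\delta\ge c|z|^{\delta-2}\omega$. Hence $K\ge0$ for large $C$.

We have $\det h\ge|z|^\alpha$, while
$$\Theta_{21}=\frac{a+\delta}{\delta-a}\,\bar\partial\partial|z|^{\delta-a}.$$
This form is nonzero, with coefficients homogeneous of degree $\delta-a-2<-2d$. It has infinite mass near $0$.

**The logarithm.** On the unit disc put $s=-\log|z|$ and $s_j=2^{j/2}\exp(2^{j-1})$ for $j\ge1$. Let $p_j$ be a smooth convex function of $s$ that equals $-\min(s,s_j)$ outside the annulus $D_j=\{|s-s_j|\le1\}$. These annuli are disjoint, $p_j$ is subharmonic, and $\int\Delta p_j=2\pi$. Put
$$u=\sum_j2^{j-1}p_j/s_j,\qquad v=\sum_jj^{-2}p_j/s_j .$$
Then $v$ is bounded and continuous, and $-u=\lambda(s)+O(1)$, where
$$\lambda(s)=\sum_j2^{j-1}\min(s/s_j,1),\qquad \lambda(s_j)=2^j+O(1).$$

Choose test functions $0\le\zeta_j\le1$, supported in $\{\Delta p_j>0\}$, with $\int\zeta_j\Delta p_j\ge1$. Define
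$$f=\sum_jN_j^{-2}m_j\cos(N_j\operatorname{Re}z),\qquad m_j=\tfrac12\zeta_je^{u/2}(\Delta u\,\Delta v)^{1/2}.$$
As $N_j\to\infty$, on $D_j$ we have $f\to0$ in $C^1$ and $\Delta f=-m_j\cos(N_j\operatorname{Re}z)+o(1)$ uniformly. On $\operatorname{supp}\zeta_j$, the matrix $K$ is then a positive multiple of the area form times
$$\begin{pmatrix}\Delta v&e^{-u/2}\Delta f\\ e^{-u/2}\Delta f&\Delta u+\Delta v\end{pmatrix}+o(1),$$
which is positive definite for large $N_j$. Elsewhere $K$ is diagonal and nonnegative.

So we may choose each $N_j$ so large that, on $D_j$, we have $K\ge0$, $|f|\le1/j$, and
$$\int_{D_j}|\Theta_{21}|\ge c\int e^{-u}m_j\ge c'\,\frac{2^{j/2}\exp(2^{j-1})}{j\,s_j}=\frac{c'}{j}.$$
Thus $h$ is a negative metric, and $\Theta_{21}$ has infinite mass near $0$.

Finally let $0\le\gamma<1/4$ and put $\Psi(x)=e^{x/4}(x+2)^\gamma$, which is convex for $x\ge0$. Since $L\le Ce^{-u}$, we have $L^{1/4}(\log L)^\gamma\le C\Psi(\lambda(s))$. Set
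$$w=1+\sum_j\Psi(2^j)\min(s/s_j,1).$$
The inequality $\Psi(\lambda(s))\le Cw$ holds at $s=0$ and at every $s_j$. Between consecutive such points its left side is convex and its right side is affine, so it holds everywhere. Moreover,
$$\|\nabla w\|_{L^2}\le C\sum_j\Psi(2^j)s_j^{-1/2}\le C\sum_j2^{j(\gamma-1/4)}<\infty .$$
Hence $L^{1/4}(\log L)^\gamma$ has a majorant in $W^{1,2}$, although $\Theta$ does not have measure coefficients. ∎
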